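\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Asynchronous Exponential Growth]{A Characterization of Asynchronous Exponential Growth for Age-Structured Diffusive Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A necessary and sufficient condition is given for the rescaled $L_1$-semigroup of an age-structured diffusive population to converge in operator norm, and the exact exponential rate is determined. No compactness, irreducibility, or spatial regularity of the birth rate is required, and the maximal age may be infinite. For compact evolution operators and integrable birth rates, strong convergence is characterized as well, including the critical case without a spectral gap.
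\end{abstract}

\maketitle

\section{Introduction and Main Results}

The density $u=u(t,a,x)$ of individuals of age $a\in[0,a_m)$, $a_m\in(0,\infty]$, that diffuse in a habitat $\Om\subset\R^n$ is commonly described by
\begin{subequations}\label{proto}
\begin{align}
\partial_t u+\partial_a u&=\mathrm{div}_x\big(d(a,x)\nabla_xu\big)-m(a,x)u\quad\text{in }\Om\,,\qquad \partial_\nu u=0\quad\text{on }\partial\Om\,,\\
u(t,0,x)&=\int_0^{a_m} b(a,x)u(t,a,x)\,\rd a\,,\qquad u(0,a,x)=\phi(a,x)\,,
\end{align}
\end{subequations}
with diffusivity $d>0$, death rate $m\ge0$, and birth rate $b\ge 0$. Regarding $u(t,a)$ as an element of a Banach lattice $E_0$, one arrives at
\begin{equation}\label{P}
\partial_t u+\partial_a u=A(a)u\,,\qquad u(t,0)=\int_0^{a_m}b(a)\,u(t,a)\,\rd a\,,\qquad u(0,\cdot)=\phi\,.
\end{equation}
This problem induces a semigroup $(\mS(t))_{t\ge0}$ on $\E_0:=L_1((0,a_m),E_0)$, see \cite{WebbSpringer}. One speaks of {\it asynchronous exponential growth} if, for some $\lambda_0\in\R$, the operators $e^{-\lambda_0t}\mS(t)$ converge in norm to a projection of rank one. The question is how to read off this property from the evolution operator $\Pi$ generated by $A$ and from the operators
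\begin{equation}\label{Q}
Q_\lambda:=\int_0^{a_m}e^{-\lambda a}\,b(a)\,\Pi(a,0)\,\rd a\,,
\end{equation}
all of which act on the space variable only.

Our starting point is the theorem of Walker \cite[Theorem~1.5]{Walker}, which builds on \cite{WalkerMOFM}. It yields asynchronous exponential growth for positive parabolic problems under the following hypotheses: the common domain $E_1$ of the operators $A(a)$ embeds compactly in $E_0$; the birth rate is bounded and integrable as an operator on $E_0$, on $E_1$, and on an interpolation space; $b(a)\Pi(a,0)$ is strongly positive on a set of ages of positive measure; and, if $a_m=\infty$, then $\Pi$ decays exponentially and the spectral radius of $Q_0$ satisfies $r(Q_0)\ge1$. Other sufficient conditions were obtained by Thieme \cite{ThiemeDCDS} through positive perturbations in abstract $L$-spaces, by Rhandi and Schnaubelt \cite{Rhandi,RS} through Miyadera perturbations, and by Kang and Ruan \cite{KangRuan} for nonlocal diffusion; see \cite{FDG,DFGM} for related results in spaces of measures. These works rely on some form of compactness. For general semigroups, characterizations are due to Webb \cite{Webb87} and Thieme \cite{ThiemeJMAA}. They involve properties of the semigroup itself, such as its essential growth bound, which then have to be verified.

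The first purpose of this paper is to replace the sufficient conditions by an equivalence formulated in terms of $\Pi$ and $Q_{\lambda_0}$ alone. Positivity and boundedness of $b$ on $E_0$ are kept, while all other hypotheses listed above are dropped, and the exact rate of convergence is obtained. The second purpose is to settle the borderline case in which there is no spectral gap but individual solutions may still converge. Together, the two results decide both norm convergence and strong convergence for every positive problem in the framework of \cite{Walker}.

\subsection*{Assumptions and Notations}

Let $J:=[0,a_m)$, and let $E_0$ be a real Banach lattice with positive cone $E_0^+$, complexified when needed. We write $\ml_+(E_0)$ for the positive operators. The operator $A$ enters only through $\Pi$. We thus take as given a strongly continuous family $\{\Pi(a,\sigma)\,;\,0\le\sigma\le a<a_m\}$ with $\Pi(a,a)=1$ and $\Pi(a,s)\Pi(s,\sigma)=\Pi(a,\sigma)$, and assume that
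\begin{subequations}\label{A}
\begin{equation}\label{A1}
\Pi(a,\sigma)\in\ml_+(E_0)\,,\qquad \|\Pi(a,\sigma)\|\le M_0\,e^{\varpi(a-\sigma)}
\end{equation}
for some $M_0\ge1$ and $\varpi\in\R$, that
\begin{equation}\label{A2}
b:J\to\ml_+(E_0)\ \text{ is bounded and $b(\cdot)x$ is measurable for each $x\in E_0$}\,,
\end{equation}
and that
\begin{equation}\label{A3}
k:=b(\cdot)\Pi(\cdot,0):J\to\ml(E_0)\ \text{ is Bochner measurable}\,.
\end{equation}
\end{subequations}

\begin{rem}\label{R1}
Condition \eqref{A3} holds if $b\in L_\infty(J,\ml(E_0))$ and $\Pi(\cdot,0)$ is norm continuous on $(0,a_m)$. This covers parabolic evolution operators in the sense of \cite{LQPP}, for bounded or unbounded habitats, as well as nonlocal diffusion. If $\Pi(a,0)$ is compact for $a>0$, then \eqref{A3} follows from \eqref{A2}, see Lemma~\ref{Lmeas}.
\end{rem}

We put $\Pi(a,\sigma):=0$ and $b(a):=0$ for $a\ge a_m$, set $\Pi_\lambda(a,\sigma):=e^{-\lambda(a-\sigma)}\Pi(a,\sigma)$, and let
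$$
\omega_\Pi:=\inf\Big\{\omega\in\R\,;\,\sup_{a\ge\sigma}\|\Pi_\omega(a,\sigma)\|<\infty\Big\}
$$
be the growth bound of $\Pi$. Thus $\omega_\Pi=-\infty$ if $a_m<\infty$. Formula \eqref{Q} defines $Q_\lambda\in\ml(E_0)$ whenever the integral converges absolutely, in particular for $\re\lambda>\omega_\Pi$. Convolution on $\R^+$ is denoted by $*$, the Laplace transform by a hat, and the characteristic function of a set $I$ by $\chi_I$.

\subsection*{The Semigroup $(\mS(t))_{t\ge0}$}

For $\phi\in\E_0$ let $\Phi\phi:=\int_0^{a_m}b(a)\phi(a)\,\rd a$, and let
$$
[\mS_0(t)\phi](a):=\chi_{[t,\infty)}(a)\,\Pi(a,a-t)\,\phi(a-t)
$$
describe the evolution without births. As in \cite{WebbSpringer,Walker}, the solution to \eqref{P} is
\begin{subequations}\label{S}
\begin{equation}\label{Sa}
[\mS(t)\phi](a):=[\mS_0(t)\phi](a)+\chi_{[0,t)}(a)\,\Pi(a,0)\,B_\phi(t-a)\,,
\end{equation}
where $B_\phi\in C(\R^+,E_0)$ is determined by
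\begin{equation}\label{Sb}
B_\phi=g_\phi+k*B_\phi\,,\qquad g_\phi(t):=\Phi\,\mS_0(t)\phi\,.
\end{equation}
\end{subequations}
This is a strongly continuous positive semigroup on $\E_0$, and $B_\phi(t)=\Phi\,\mS(t)\phi$ (see Lemma~\ref{Lsg}). Its generator is denoted by $\A$.

\subsection*{Convergence in Operator Norm}

We call $1$ a {\it first-order pole} of an operator $Q\in\ml(E_0)$ if it is a pole of order one of $\mu\mapsto(\mu-Q)^{-1}$. The associated spectral projection then has range $\ker(1-Q)\neq\{0\}$, which may be infinite-dimensional. Our main result is the following.

\begin{thm}\label{T1}
Suppose \eqref{A} and let $\lambda_0\in\R$. The following are equivalent:
\begin{itemize}
\item[{\bf (i)}] $e^{-\lambda_0t}\,\mS(t)$ converges in $\ml(\E_0)$ to an operator $P_{\lambda_0}\ne0$ as $t\to\infty$.
\item[{\bf (ii)}] $\lambda_0>\omega_\Pi$, $r(Q_{\lambda_0})=1$, and $1$ is a first-order pole of $Q_{\lambda_0}$.
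\end{itemize}
In this case, let $p$ be the spectral projection of $Q_{\lambda_0}$ onto $F:=\ker(1-Q_{\lambda_0})$. Then
$$
\Gamma:=\int_0^{a_m}a\,p\,b(a)\,\Pi_{\lambda_0}(a,0)\big\vert_F\,\rd a\in\ml(F)
$$
is invertible, the projection $P_{\lambda_0}$ has rank $\dim F$, and
\begin{equation}\label{PP}
P_{\lambda_0}\phi=\Pi_{\lambda_0}(\cdot,0)\,\Gamma^{-1}\int_0^{a_m}\!\int_0^a p\,b(a)\,\Pi_{\lambda_0}(a,\sigma)\,\phi(\sigma)\,\rd\sigma\,\rd a\,,\quad\phi\in\E_0\,.
\end{equation}
Moreover,
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac1t\log\big\|e^{-\lambda_0t}\,\mS(t)-P_{\lambda_0}\big\|_{\ml(\E_0)}=\omega_1-\lambda_0\in[-\infty,0)\,,
\end{equation}
where
$$
\omega_1:=\sup\big(\{\omega_\Pi\}\cup\{\re\lambda\,;\,\re\lambda>\omega_\Pi\,,\ \lambda\ne\lambda_0\,,\ 1\in\sigma(Q_\lambda)\}\big)\,.
$$
\end{thm}

Hence asynchronous exponential growth occurs precisely when, for some $\lambda_0>\omega_\Pi$, the spectral radius of $Q_{\lambda_0}$ equals $1$ and is an isolated, algebraically simple eigenvalue. In the compact irreducible case this is a condition on the single number
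$$
R_*:=\lim_{\lambda\searrow\omega_\Pi}r(Q_\lambda)\in[0,\infty]\,.
$$

\begin{cor}\label{C1}
Suppose \eqref{A}, and let $Q_\lambda$ be nonzero, compact, and irreducible for $\lambda>\omega_\Pi$. Then $(\mS(t))_{t\ge0}$ has asynchronous exponential growth if and only if $R_*>1$. This is always the case if $a_m<\infty$.
\end{cor}

Sufficient conditions of the type $R_*>1$ go back at least to \cite{ThiemeDCDS}. Corollary~\ref{C1} and \eqref{PP}, \eqref{rate} contain \cite[Theorem~1.5]{Walker}, since $\omega_\Pi<0$ and $r(Q_0)\ge1$ force $R_*>1$ by Lemma~\ref{L1}.

\subsection*{Strong Convergence}

We now assume that
\begin{equation}\label{K}
\Pi(a,0)\ \text{ is compact for }\ a\in(0,a_m)\,,
\end{equation}
and that one of the following two conditions holds:
\begin{align}
&\|b(a)\|\le\beta(a)\ \text{ for $a\in J$, with some }\beta\in L_1(J)\,;\label{H1}\\
&\|\Pi(a,0)\|\le c(x)\,\|\Pi(a,0)x\|\ \text{ for $a\ge1$ and $x\in E_0^+\setminus\{0\}$, with some $c(x)>0$}\,.\label{H2}
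\end{align}
Both \eqref{K} and \eqref{H1} are part of the setting of \cite{Walker}. Condition \eqref{H2} is a Harnack-type inequality, which allows us to treat non-integrable birth rates in \eqref{proto}.

\begin{thm}\label{T2}
Suppose \eqref{A}, \eqref{K}, and either \eqref{H1} or \eqref{H2}. Let $\lambda_0\in\R$. Then $e^{-\lambda_0t}\,\mS(t)$ converges strongly to an operator $P_{\lambda_0}\neq0$ as $t\to\infty$ if and only if the following hold:
\begin{itemize}
\item[{\bf (a)}] $\sup_{a\ge\sigma}\|\Pi_{\lambda_0}(a,\sigma)\|<\infty$, and $\Pi_{\lambda_0}(a,\sigma)x\to0$ as $a\to\infty$ for all $\sigma\in J$, $x\in E_0$.
\item[{\bf (b)}] $b\,\Pi_{\lambda_0}(\cdot,0)\in L_1(J,\ml(E_0))$, $r(Q_{\lambda_0})=1$, and $1$ is a first-order pole of $Q_{\lambda_0}$, with spectral projection $p$.
\item[{\bf (c)}] $\Pi_{\lambda_0}(\cdot,0)\zeta\in\E_0$ for all $\zeta\in F=\ker(1-Q_{\lambda_0})$.
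\item[{\bf (d)}] There is $c>0$ with $\int_\sigma^{a_m}\|p\,b(a)\,\Pi_{\lambda_0}(a,\sigma)x\|\,\rd a\le c\,\|x\|$ for all $\sigma\in J$, $x\in E_0$.
\end{itemize}
In this case, $P_{\lambda_0}$ has rank $\dim F$ and is given by \eqref{PP}.
\end{thm}

Condition {\bf (d)} says that the reproductive value is bounded in age. Under \eqref{H1}, both {\bf (d)} and the integrability in {\bf (b)} follow from {\bf (a)}. For $\lambda_0>\omega_\Pi$ the four conditions reduce to Theorem~\ref{T1}~{\bf (ii)}, so that strong convergence and norm convergence are then the same. The only other possibility is the critical case $\lambda_0=\omega_\Pi$, in which $\|e^{-\lambda_0t}\,\mS(t)-P_{\lambda_0}\|\ge1$ for all $t\ge0$ by Lemma~\ref{L3}.

For problem \eqref{proto} we obtain a complete answer for every bounded measurable birth rate, which may vanish on parts of the habitat.

\begin{cor}\label{C2}
Let $\Om$ be a bounded smooth domain and $E_0=L_q(\Om)$ with $1<q<\infty$. Let $d>0$ and $m\ge0$ be smooth on $J\times\bar\Om$, and let $b\in L_\infty(J\times\Om)$ be nonnegative and nontrivial.
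\begin{itemize}
\item[{\bf (i)}] Problem \eqref{proto} has asynchronous exponential growth if and only if $R_*>1$, in particular if $a_m<\infty$.
\item[{\bf (ii)}] If $R_*\le1$, then $e^{-\lambda_0t}\,\mS(t)$ has a nonzero strong limit if and only if $R_*=1$, $\lambda_0=\omega_\Pi$,
$$
\sup_{a\ge\sigma}\|\Pi_{\lambda_0}(a,\sigma)\|+\int_0^\infty\|\Pi_{\lambda_0}(a,0)\|\,\rd a<\infty\,,
$$
and condition {\bf (d)} of Theorem~\ref{T2} holds. The limit then has rank one.
\end{itemize}
\end{cor}

We show by examples that all these cases occur, that \eqref{A3} cannot be omitted from Theorem~\ref{T1}, and that Theorem~\ref{T2} becomes false if \eqref{K} is omitted or if both \eqref{H1} and \eqref{H2} are omitted. We do not give a criterion for strong convergence in those last two situations.

\subsection*{Outline}
Section~\ref{Sec2} shows how to recover $(1-Q_\lambda)^{-1}$ and the decay of $\Pi$ from the semigroup, which is the basis of the necessity statements. In Section~\ref{Sec3} we prove a renewal theorem for \eqref{Sb} by removing the singularity of $(1-Q_\lambda)^{-1}$ and applying a Wiener lemma. This strategy is classical for the scalar renewal equation (on which see \cite{Feller}) and is used for operator-valued kernels in ergodic theory \cite{Gouezel,MT}. The point here is that positivity supplies the required aperiodicity and nondegeneracy, even for reducible kernels and eigenspaces of infinite dimension. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{Sec4} and~\ref{Sec5}. Section~\ref{Sec6} contains the proof of Corollary~\ref{C2} and the examples, and two auxiliary facts are deferred to the Appendix.

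\section{Preliminaries}\label{Sec2}

Suppose \eqref{A}. Replacing $\Pi$ by $\Pi_{\lambda_0}$ turns $\mS(t)$ into $e^{-\lambda_0t}\mS(t)$ and $Q_\lambda$ into $Q_{\lambda+\lambda_0}$. In proving the theorems we may thus assume $\lambda_0=0$, and we write $Q:=Q_0$ when $k$ is integrable. Testing with $\ve^{-1}\chi_{(\sigma,\sigma+\ve)}\,x$ shows that
\begin{equation}\label{S0}
\|\mS_0(t)\|=\sup_{\sigma\in J}\|\Pi(\sigma+t,\sigma)\|\,,
\end{equation}
so that $\omega_\Pi$ is the growth bound of $(\mS_0(t))_{t\ge0}$. The function $\lambda\mapsto Q_\lambda$ is holomorphic for $\re\lambda>\omega_\Pi$. If $e^{-\omega\cdot}k\in L_1(\R^+,\ml(E_0))$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{RL}
\|Q_\lambda\|\to0\quad\text{as }|\lambda|\to\infty\,,\ \re\lambda\ge\omega\,.
\end{equation}
The first lemma is a version of Kingman's convexity theorem \cite{Kingman}.

\begin{lem}\label{L1}
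On $(\omega_\Pi,\infty)$, the function $\lambda\mapsto r(Q_\lambda)$ is convex, non-increasing, and tends to zero at infinity. In particular, it is continuous, and strictly decreasing where it is positive.
\end{lem}

\begin{proof}
We have $Q_\lambda^n=\int_0^\infty e^{-\lambda a}k^{*n}(a)\,\rd a$ with $k^{*n}\ge0$, and $\|Q_\lambda^n\|$ is the supremum of $\langle x',Q_\lambda^nx\rangle$ over positive unit vectors $x$ and $x'$. This gives monotonicity and, by H\"older's inequality,
$$
r(Q_{\theta\lambda+(1-\theta)\mu})\le r(Q_\lambda)^\theta\, r(Q_\mu)^{1-\theta}\le\theta\, r(Q_\lambda)+(1-\theta)\,r(Q_\mu)\,,\quad 0<\theta<1\,.
$$
The limit at infinity is due to \eqref{RL}.
\end{proof}

For $\re\lambda>\omega_\Pi$ set, as in \cite{Walker},
$$
H_\lambda\phi:=\widehat{g_\phi}(\lambda)=\int_0^{a_m}b(a)\int_0^a\Pi_\lambda(a,\sigma)\,\phi(\sigma)\,\rd\sigma\,\rd a\,,\quad\phi\in\E_0\,.
$$
In \cite{WalkerMOFM,Walker} the resolvent of $\A$ is expressed through $(1-Q_\lambda)^{-1}$. We need the opposite direction. For $\delta\in(0,a_m)$ define entire functions with values in $\ml(E_0,\E_0)$ and $\ml(E_0)$, respectively, by
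$$
\iota_\lambda x:=\delta^{-1}\chi_{(0,\delta)}\,\Pi_\lambda(\cdot,0)x\,,\qquad N_\lambda:=\int_0^\delta\Big(1-\frac a\delta\Big)e^{-\lambda a}k(a)\,\rd a\,.
$$
The evolution property yields
\begin{equation}\label{Hi}
H_\lambda\iota_\lambda=\int_0^\infty\min\{a/\delta,1\}\,e^{-\lambda a}k(a)\,\rd a=Q_\lambda-N_\lambda\,.
\end{equation}

\begin{lem}\label{L2}
Let $\omega\in\R$ with $\omega\ge\omega_\Pi$, and choose $\delta$ so small that $\|N_\lambda\|\le1/2$ for $\re\lambda\ge\omega$. Let $U\subset\rho(\A)\cap\{\re\lambda>\omega\}$ be open and connected and contain a right half-plane. Then $1-Q_\lambda$ is invertible for $\lambda\in U$, and
\begin{align}
\Phi(\lambda-\A)^{-1}&=(1-Q_\lambda)^{-1}H_\lambda\,,\label{res1}\\
(1-Q_\lambda)^{-1}&=\big(1+\Phi(\lambda-\A)^{-1}\iota_\lambda\big)(1-N_\lambda)^{-1}\,.\label{res2}
\end{align}
\end{lem}

\begin{proof}
For large $\re\lambda$ we have $\|Q_\lambda\|<1$, and \eqref{res1} is the Laplace transform of \eqref{Sb}. Together with \eqref{Hi} it gives $1+\Phi(\lambda-\A)^{-1}\iota_\lambda=(1-Q_\lambda)^{-1}(1-N_\lambda)$, which is \eqref{res2}. The right-hand side of \eqref{res2} is holomorphic on $U$. By the identity theorem it is a two-sided inverse of $1-Q_\lambda$ on all of $U$, and \eqref{res1} extends likewise.
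\end{proof}

If $\psi$ is a fixed point of the semigroup, then $B_\psi\equiv\Phi\psi$, and \eqref{Sa} gives $\psi=\Pi(\cdot,0)\Phi\psi$. If $k$ is integrable, this implies $\Phi\psi\in\ker(1-Q)$. In that case we put
$$
K(\sigma):=\int_\sigma^\infty k(a)\,\rd a\,,\quad\sigma\ge0\,,
$$
and note the converse:
\begin{equation}\label{fix}
\text{if $Q\zeta=\zeta$ and $\psi:=\Pi(\cdot,0)\zeta\in\E_0$, then $g_\psi=K\zeta$, $B_\psi\equiv\zeta$, and $\mS(t)\psi=\psi$}\,.
\end{equation}

\begin{lem}\label{L3}
Let $\mS(t)$ converge strongly to $P$. Then $P$ is a positive projection with $\mS(t)P=P\mS(t)=P$ and $P\phi=\Pi(\cdot,0)\Phi P\phi$. Moreover, $\Pi$ is bounded, $r(Q_\lambda)<1$ for $\lambda>0$, and
\begin{equation}\label{lower}
\|\mS_0(t)\|\le\|\mS(t)-P\|\,,\quad t\ge0\,.
\end{equation}
\end{lem}

\begin{proof}
The statements on $P$ follow from the semigroup law and the description of fixed points. The semigroup is bounded, and $\mS_0(t)\phi=\chi_{[t,\infty)}\mS(t)\phi$, so $\Pi$ is bounded by \eqref{S0}. Lemma~\ref{L2} with $\omega=0$ shows that $1\notin\sigma(Q_\lambda)$ for $\lambda>0$. The spectral radius of a positive operator lies in its spectrum. Hence $r(Q_\lambda)\ne1$ for $\lambda>0$, and Lemma~\ref{L1} gives $r(Q_\lambda)<1$.

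Next, $\|[P\phi](a)\|\le c\,\|\phi\|_{\E_0}$ with $c$ independent of $a$ and $\phi$. Let $\phi$ be supported in an interval $I$ of length at most $\ve$. Then
$$
\chi_{I+t}\,(\mS(t)-P)\phi=\chi_{I+t}\,\mS(t)(\phi-P\phi)=\mS_0(t)\phi-\mS_0(t)(\chi_IP\phi)\,,
$$
and therefore
$$
\|\mS_0(t)\phi\|_{\E_0}\le\big(\|\mS(t)-P\|+c\,\ve\,\|\mS_0(t)\|\big)\,\|\phi\|_{\E_0}\,.
$$
As the norm of $\E_0$ is additive over disjoint age intervals, this estimate holds for every $\phi\in\E_0$. Letting $\ve\to0$ proves \eqref{lower}.
\end{proof}

\section{The Volterra Equation}\label{Sec3}

Throughout this section we suppose that
\begin{equation}\label{V}
0\le k\in L_1(\R^+,\ml(E_0))\,,\qquad r(Q)=1\,,\qquad 1\text{ is a first-order pole of }Q\,.
\end{equation}
The spectral projection $p=\lim_{\mu\searrow1}(\mu-1)(\mu-Q)^{-1}$ onto $F=\ker(1-Q)$ is positive, $pQ=Qp=p$, and $1-Q$ is invertible on $\ker p$.

\subsection*{Aperiodicity and Nondegeneracy}

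The next proof adapts the cyclicity argument of Perron--Frobenius theory, see \cite[V.\S4]{Schaefer}.

\begin{lem}\label{L4}
If $\re\lambda\ge0$ and $\lambda\ne0$, then $1-Q_\lambda$ is invertible.
\end{lem}

\begin{proof}
Assume that $1\in\sigma(Q_\lambda)$. Since $|Q_\lambda^nx|\le Q^n|x|$, we have $r(Q_\lambda)\le1$, so $1$ is an approximate eigenvalue. Letting operators act coordinatewise on the Banach lattice $\ell_\infty(E_0)/c_0(E_0)$ defines an isometric unital algebra homomorphism that preserves positivity. It therefore preserves \eqref{V}, and it turns approximate eigenvalues into eigenvalues. We may thus assume that $Q_\lambda x=x$ for some $x\ne0$.

Then $e:=Q|x|\ge|x|$. Hence $Q^n|x|\ge|x|$ for all $n$, and the Neumann series gives $p|x|\ge|x|$. Choose a positive functional $x'$ with $\langle x',|x|\rangle>0$ and set $f:=p'x'\ge0$. Then
$$
\langle f,e\rangle=\langle f,|x|\rangle>0\,.
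$$
By Kakutani's theorem \cite[II.\S7]{Schaefer}, we identify the complex principal ideal generated by $e$ with a space $C(X)$, with $e$ corresponding to $1$. On it, $f$ is given by a positive measure $\eta$. As $|x|\le1$ and $\int|x|\,\rd\eta=\eta(X)$, we have $|x(\xi)|=1$ for $\eta$-a.e. $\xi\in X$. In the same way there is a lattice isomorphism $j$ from a space $C(Z)$ onto the principal ideal generated by $|x|$, with $j1=|x|$. Then $x=jv$ with $|v|=1$.

Fix $\xi\in X$ with $|x(\xi)|=1$. For $G$ in the commutative $C^*$-algebra $BC(\R^+,C(Z))$, the modulus of $\int_0^\infty k(a)\,jG(a)\,\rd a$ is at most $\|G\|_\infty\,e$. Hence
$$
\Lambda(G):=\Big(\int_0^\infty k(a)\,jG(a)\,\rd a\Big)(\xi)
$$
is a positive linear functional with $\Lambda(1)=1$, that is, a probability measure on the Gelfand spectrum. The element $G(a):=e^{-\lambda a}v$ has norm one, and $\Lambda(G)=x(\xi)$ has modulus one. So $G$ is almost surely constant, and $\Lambda(G^n)=x(\xi)^n$ for $n\in\N$. With $x_n:=j(v^n)$, this means that $|Q_{n\lambda}x_n|=1$ holds $\eta$-a.e. Since $|x_n|=|x|$, we obtain
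$$
0<\langle f,e\rangle=\langle f,|Q_{n\lambda}x_n|\rangle\le\|f\|\,\|Q_{n\lambda}\|\,\|x\|\,,\quad n\in\N\,,
$$
in contradiction to \eqref{RL}.
\end{proof}

\begin{lem}\label{L5}
If $pKp\in L_1(\R^+,\ml(E_0))$, then $\Gamma:=\int_0^\infty pK(\sigma)\vert_F\,\rd\sigma\in\ml(F)$ is invertible.
\end{lem}

\begin{proof}
As the range of a positive projection, $F$ is a Banach lattice for the induced order and an equivalent norm \cite[III.Proposition~11.5]{Schaefer}. Its center
$$
\mathcal Z:=\{T\in\ml(F)\,;\,-c\,1_F\le T\le c\,1_F\text{ for some }c\ge0\}
$$
is a closed subalgebra of $\ml(F)$, and it is isometrically isomorphic, as an ordered algebra, to the continuous functions on a compact space \cite[Section~3.1]{MN}. From $0\le K(\sigma)\le Q$ we get $0\le pK(\sigma)\vert_F\le1_F$. Thus $pK(\sigma)\vert_F\in\mathcal Z$ and $\Gamma\in\mathcal Z$. Since $pK(\sigma)\vert_F\to1_F$ in norm as $\sigma\to0$, there is $\ve>0$ with $pK(\sigma)\vert_F\ge\frac12 1_F$ for $\sigma\le\ve$. So $\Gamma\ge\frac\ve2 1_F$, and $\Gamma$ is invertible in $\mathcal Z$.
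\end{proof}

By Fubini's theorem, this $\Gamma$ agrees with the operator in Theorem~\ref{T1} (for $\lambda_0=0$) whenever the integral there converges absolutely.

\subsection*{Factorization}

Let $\omega\le0$ be such that $e^{-\omega\cdot}k$ and $e^{-\omega\cdot}Kp$ are integrable, and put $\kappa:=1-\omega$. For $\re\lambda\ge\omega$ define
$$
W(\lambda):=1-Q_\lambda+\kappa\,\widehat{Kp}(\lambda)\,.
$$
Integration by parts gives $\lambda\,\widehat{Kp}(\lambda)=(Q-Q_\lambda)p=(1-Q_\lambda)p$, hence
\begin{equation}\label{W}
W(\lambda)=(1-Q_\lambda)\Big(1+\frac\kappa\lambda\,p\Big)\,,\qquad\re\lambda\ge\omega\,,\quad\lambda\ne0\,.
\end{equation}
The second factor is invertible since $\lambda\neq-\kappa$. Moreover, $W(0)=1-Q$ on $\ker p$, and $pW(0)=\kappa\,\Gamma p$. So $W(0)$ is triangular with respect to $E_0=F\oplus\ker p$, and Lemma~\ref{L5} shows that
\begin{equation}\label{W0}
W(0)\ \text{ is invertible}\,,\qquad\kappa\,p\,W(0)^{-1}=\Gamma^{-1}p\,.
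\end{equation}

We shall use the operator-valued Paley--Wiener lemma (\cite[Theorem~0.7]{Pruess}, see also \cite{Gripenberg}): {\it if $h\in L_1(\R^+,\ml(E_0))$ and $1-\hat h(\lambda)$ is invertible for $\re\lambda\ge0$, then there is $\varrho\in L_1(\R^+,\ml(E_0))$ with $(1-\hat h(\lambda))^{-1}=1+\hat\varrho(\lambda)$ for $\re\lambda\ge0$.}

\begin{prop}\label{P1}
Let $g\in BC(\R^+,E_0)$, and let $B\in C(\R^+,E_0)$ solve $B=g+k*B$.\vspace{1mm}

{\bf (a)} Let $\omega$ and $\kappa$ be as above, and let $1-Q_\lambda$ be invertible for $\re\lambda\ge\omega$, $\lambda\ne0$. If $e^{-\omega\cdot}g$ is integrable, then
$$
B(t)=w(t)+\kappa\,p\int_0^tw(s)\,\rd s\,,
$$
where, with $c$ independent of $g$,
$$
\|e^{-\omega\cdot}w\|_{L_1}\le c\,\|e^{-\omega\cdot}g\|_{L_1}\,,\qquad\kappa\,p\int_0^\infty w(s)\,\rd s=\Gamma^{-1}\int_0^\infty p\,g(s)\,\rd s\,.
$$

{\bf (b)} If $pK$ and $pg$ are integrable and $g(t)\to0$, then $B(t)\to\Gamma^{-1}\int_0^\infty p\,g(s)\,\rd s$ as $t\to\infty$.
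\end{prop}

\begin{proof}
{\bf (a)} By \eqref{W} and \eqref{W0}, $W(\lambda)$ is invertible for $\re\lambda\ge\omega$. The Paley--Wiener lemma for $h=e^{-\omega\cdot}(k-\kappa Kp)$ gives $W^{-1}=1+\hat\varrho$ with $e^{-\omega\cdot}\varrho$ integrable. Set $w:=g+\varrho*g$. For large $\re\lambda$,
$$
\hat B(\lambda)=(1-Q_\lambda)^{-1}\hat g(\lambda)=\Big(1+\frac\kappa\lambda\,p\Big)\hat w(\lambda)\,,
$$
which is the asserted formula for $B$. The estimate is Young's inequality, and the last identity follows from $\hat w(0)=W(0)^{-1}\hat g(0)$ and \eqref{W0}.

{\bf (b)} We factor on the other side. For $\re\lambda\ge0$ let $V(\lambda):=1-Q_\lambda+\widehat{pK}(\lambda)$. If $\lambda\ne0$, then $V(\lambda)=(1+p/\lambda)(1-Q_\lambda)$ is invertible by Lemma~\ref{L4}. Since $V(0)=\Gamma$ on $F$ and $(1-p)V(0)=1-Q$, also $V(0)$ is triangular and invertible. Hence $V^{-1}=1+\hat\varrho$ with $\varrho$ integrable, and comparing Laplace transforms gives
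$$
B=z+\varrho*z\,,\qquad z(t):=g(t)+\int_0^tp\,g(s)\,\rd s\,.
$$
The function $z$ is bounded and tends to $z_\infty:=\int_0^\infty p\,g(s)\,\rd s\in F$. By dominated convergence, $B(t)\to V(0)^{-1}z_\infty=\Gamma^{-1}z_\infty$.
\end{proof}

\section{Convergence in Operator Norm: Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}}\label{Sec4}

Suppose \eqref{A} and let $\lambda_0=0$. The right-hand side of \eqref{PP} is then $\Pi(\cdot,0)\zeta_\phi$ with
\begin{equation}\label{zeta}
\zeta_\phi:=\Gamma^{-1}\int_0^\infty p\,g_\phi(s)\,\rd s\in F\,,
\end{equation}
and \eqref{Sa} implies
\begin{equation}\label{split}
\begin{split}
\|\mS(t)\phi-\Pi(\cdot,0)\zeta_\phi\|_{\E_0}&\le\|\mS_0(t)\phi\|_{\E_0}+\int_t^\infty\|\Pi(a,0)\zeta_\phi\|\,\rd a\\
&\quad+\int_0^t\big\|\Pi(t-s,0)\big(B_\phi(s)-\zeta_\phi\big)\big\|\,\rd s\,.
\end{split}
\end{equation}

\subsection*{Proof of Theorem~\ref{T1}: Sufficiency}

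Assume {\bf (ii)}. Then \eqref{V} holds, and $e^{-\omega\cdot}k$ and $e^{-\omega\cdot}K$ are integrable for each $\omega\in(\omega_\Pi,0)$. For such $\omega$, it follows from \eqref{W}, \eqref{W0}, and the continuity of $W$ that $1-Q_\lambda$ is invertible in a punctured neighborhood of $0$. In view of \eqref{RL}, the set
$$
\{\lambda\ne0\,;\,\re\lambda\ge\omega\,,\ 1\in\sigma(Q_\lambda)\}
$$
is thus compact. By Lemma~\ref{L4} it lies in the open left half-plane. Consequently, $\omega_1<0$.

Now let $\omega\in(\omega_1,0)$. Since $\omega>\omega_\Pi$, we have $\|e^{-\omega\cdot}g_\phi\|_{L_1}\le c\,\|\phi\|_{\E_0}$. Proposition~\ref{P1}~{\bf (a)} gives
$$
B_\phi(t)-\zeta_\phi=w(t)-\kappa\,p\int_t^\infty w(s)\,\rd s\,,
$$
and, as $\omega<0$, Fubini's theorem yields
$$
\int_0^\infty e^{-\omega s}\,\|B_\phi(s)-\zeta_\phi\|\,\rd s\le\Big(1+\frac{\kappa\|p\|}{|\omega|}\Big)\|e^{-\omega\cdot}w\|_{L_1}\le c\,\|\phi\|_{\E_0}\,.
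$$
Because $\Pi_\omega$ is bounded, each term on the right-hand side of \eqref{split} is at most $c\,e^{\omega t}\|\phi\|_{\E_0}$. This proves {\bf (i)}, formula \eqref{PP}, and
\begin{equation}\label{upper}
\limsup_{t\to\infty}\frac1t\log\|\mS(t)-P_0\|\le\omega_1\,.
\end{equation}
By \eqref{PP} and \eqref{fix}, the range of $P_0$ is $\{\Pi(\cdot,0)\zeta\,;\,\zeta\in F\}$, which has dimension $\dim F$.\qed

\subsection*{Proof of Theorem~\ref{T1}: Necessity and Exact Rate}

Assume {\bf (i)} and write $P:=P_0$. The family $\mS(t)-P$ obeys the semigroup law and tends to zero in norm. Hence
$$
\gamma:=\lim_{t\to\infty}\frac1t\log\|\mS(t)-P\|\in[-\infty,0)
$$
exists, and $\omega_\Pi\le\gamma<0$ by \eqref{lower}. Lemmas~\ref{L1} and~\ref{L3} give $r(Q)\le1$. Since $P\ne0$, there is a nontrivial fixed point of the semigroup, so $F=\ker(1-Q)\ne\{0\}$ and $r(Q)=1$.

The decomposition $\E_0=\rg P\oplus\ker P$ shows that every $\lambda\ne0$ with $\re\lambda>\gamma$ belongs to $\rho(\A)$, with
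$$
(\lambda-\A)^{-1}=\frac1\lambda P+\int_0^\infty e^{-\lambda t}\,(\mS(t)-P)\,\rd t\,.
$$
Applying Lemma~\ref{L2} for each $\omega\in(\gamma,0)$, we see that $1-Q_\lambda$ is invertible for these $\lambda$. Thus
\begin{equation}\label{low2}
\omega_1\le\gamma\,.
\end{equation}
Moreover, by \eqref{res2} there are $C_{-1},C_0\in\ml(E_0)$ with
\begin{equation}\label{Laurent}
(1-Q_\lambda)^{-1}=\lambda^{-1}C_{-1}+C_0+O(\lambda)\quad\text{as }\lambda\to0\,.
\end{equation}
It remains to convert this information on the parameter $\lambda$ into information on the resolvent of the single operator $Q$.

Fix $\ve\in(0,-\omega_\Pi)$ and $L>0$ with $e^{-\ve L}\|Q_{-\ve}\|\le1/2$. For $\lambda>0$, $n\in\N$, and $a\ge0$ we have
$$
e^{-\lambda Ln}\le e^{-\lambda a}+e^{\ve(a-Ln)}\,,
$$
as is seen by distinguishing $a\le Ln$ and $a>Ln$. Integration against $k^{*n}(a)\ge0$ gives
$$
0\le(e^{-\lambda L}Q)^n\le Q_\lambda^n+(e^{-\ve L}Q_{-\ve})^n\,.
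$$
Summing over $n$ and recalling $r(Q_\lambda)<1$, we obtain $\|(1-e^{-\lambda L}Q)^{-1}\|\le\|(1-Q_\lambda)^{-1}\|+2$. With $\mu=e^{\lambda L}$ it thus follows from \eqref{Laurent} that
\begin{equation}\label{Abel}
\limsup_{\mu\searrow1}\,(\mu-1)\,\|(\mu-Q)^{-1}\|<\infty\,.
\end{equation}

Next write $1-Q_\lambda=T_0+\lambda T_1+O(\lambda^2)$ with $T_0=1-Q$. Multiplying by \eqref{Laurent} from either side and comparing coefficients gives $C_{-1}T_0=0$ and $T_0C_0+T_1C_{-1}=1$, hence $T_0C_0T_0=T_0$. So $T_0C_0$ is a projection onto $Y:=\rg(1-Q)$, and $Y$ is closed. We conclude as in the uniform ergodic theorem \cite{Lin}. The space $Y$ is invariant under $Q$ and its resolvent, and
$$
(\mu-Q)^{-1}y=(\mu-Q)^{-1}(1-Q)C_0y=C_0y-(\mu-1)(\mu-Q)^{-1}C_0y\,,\quad y\in Y\,.
$$
By \eqref{Abel}, the resolvent of $Q\vert_Y$ stays bounded as $\mu\searrow1$, so $1-Q$ is invertible on $Y$. In particular, $F\cap Y=\{0\}$, and for each $x\in E_0$ there is $y\in Y$ with $(1-Q)x=(1-Q)y$. Thus $E_0=F\oplus Y$, and $1$ is a first-order pole of $Q$. This proves {\bf (ii)}. Finally, \eqref{upper} and \eqref{low2} yield \eqref{rate}.\qed

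\subsection*{Proof of Corollary~\ref{C1}}

The spectral radius of a nonzero, compact, irreducible positive operator is positive \cite{dePagter} and an algebraically simple eigenvalue \cite[V.Theorem~5.2]{Schaefer}. By Theorem~\ref{T1}, asynchronous exponential growth is therefore equivalent to $r(Q_{\lambda_0})=1$ for some $\lambda_0>\omega_\Pi$, and by Lemma~\ref{L1} this is equivalent to $R_*>1$. If $\omega_\Pi=-\infty$, then $\lambda\mapsto r(Q_\lambda)$ is convex and strictly decreasing on $\R$, so $R_*=\infty$.\qed

\section{Strong Convergence: Proof of Theorem~\ref{T2}}\label{Sec5}

Suppose \eqref{A}, \eqref{K}, and either \eqref{H1} or \eqref{H2}, and let $\lambda_0=0$.

\subsection*{Sufficiency}

Assume {\bf (a)}--{\bf (d)} and set $M:=\sup_{a\ge\sigma}\|\Pi(a,\sigma)\|$. Then \eqref{V} holds, and $\dim F<\infty$ as $Q$ is compact. Hence $\|\Pi(\cdot,0)p\|$ is integrable by {\bf (c)}. From {\bf (d)} and Tonelli's theorem, $pg_\phi$ is integrable for $\phi\in\E_0$, and
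$$
\int_0^\infty a\,\|p\,k(a)\zeta\|\,\rd a=\int_0^\infty\!\int_\sigma^\infty\|p\,b(a)\Pi(a,\sigma)\Pi(\sigma,0)\zeta\|\,\rd a\,\rd\sigma\le c\,\|\Pi(\cdot,0)\zeta\|_{\E_0}
$$
for $\zeta\in F$. So $\Gamma$ is well defined and invertible by Lemma~\ref{L5}, and \eqref{zeta} makes sense. By {\bf (a)} and dominated convergence, $\mS_0(t)\phi\to0$. Thus the first two terms on the right-hand side of \eqref{split} tend to zero, and so does $g_\phi(t)$. We now treat the third term.

If \eqref{H1} holds, then
\begin{equation}\label{gL1}
\|g_\phi\|_{L_1}\le M\,\|\beta\|_{L_1}\|\phi\|_{\E_0}
\end{equation}
and $\|K(\sigma)p\|\le M\|\beta\|_{L_1}\|\Pi(\sigma,0)p\|$. In view of Lemma~\ref{L4}, Proposition~\ref{P1}~{\bf (a)} applies with $\omega=0$. The third term is therefore at most
$$
\int_0^t\|\Pi(t-s,0)w(s)\|\,\rd s+\int_0^t\|\Pi(a,0)p\|\int_{t-a}^\infty\|w(s)\|\,\rd s\,\rd a
$$
with $w$ integrable. Both integrals tend to zero by dominated convergence, the first one owing to {\bf (a)}.

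If \eqref{H2} holds, note that $F$ contains a nonzero positive vector since $0\le p\ne0$. So $\|\Pi(\cdot,0)\|$ is integrable by {\bf (c)}. From {\bf (d)} we get $\|pK(\sigma)\|\le c\,\|\Pi(\sigma,0)\|$. Proposition~\ref{P1}~{\bf (b)} then gives $B_\phi(t)\to\zeta_\phi$, and the third term again tends to zero by dominated convergence.

In both cases $\mS(t)\phi\to\Pi(\cdot,0)\zeta_\phi$. The limit has rank $\dim F\ge1$ by \eqref{fix}.\qed

\subsection*{Necessity}

Let $\mS(t)$ converge strongly to $P\ne0$.\vspace{1mm}

{\bf Step 1: Condition (a).} By Lemma~\ref{L3}, $M:=\sup_{a\ge\sigma}\|\Pi(a,\sigma)\|<\infty$. Moreover,
$$
\|\mS_0(t)\phi\|_{\E_0}\le\|\mS(t)\phi-P\phi\|_{\E_0}+\|\chi_{[t,\infty)}P\phi\|_{\E_0}\to0\,.
$$
For $\phi=\chi_{(\sigma,\sigma+1)}\Pi(\cdot,\sigma)x$ this gives $\|\Pi(\sigma+t+1,\sigma)x\|\le M\,\|\mS_0(t)\phi\|_{\E_0}\to0$.\vspace{1mm}

{\bf Step 2: The spectral radius.} Since $0\le P\ne0$, there is $\zeta_0\in E_0^+\setminus\{0\}$ such that $\Pi(\cdot,0)\zeta_0\in\E_0$ is a fixed point. Under \eqref{H2} it follows that $\|\Pi(\cdot,0)\|$ is integrable. Thus $k$ is integrable under either hypothesis, $Q$ is compact, and $Q\zeta_0=\zeta_0$. As $\lambda\searrow0$, we have $Q_\lambda\to Q$ in norm and $r(Q_\lambda)<1$. The spectral radius is continuous at compact operators, so $r(Q)=1$. In particular, $1$ is a pole of the resolvent of $Q$, say of order $n$ and with spectral projection $p$, and $F=\ker(1-Q)$ has finite dimension.\vspace{1mm}

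{\bf Step 3: Condition (c).} Under \eqref{H2} this was shown in Step~2. Under \eqref{H1}, estimate \eqref{gL1} shows that $H_0\phi:=\int_0^\infty g_\phi(s)\,\rd s$ defines an operator in $\ml(\E_0,E_0)$, and \eqref{Hi} holds for $\lambda=0$. Integrating \eqref{shift} below and \eqref{Sb} gives
$$
H_0\mS(t)\phi=\int_t^\infty g_\phi(s)\,\rd s+(K*B_\phi)(t)
$$
and
$$
(1-Q)\int_0^tB_\phi(s)\,\rd s=\int_0^tg_\phi(s)\,\rd s-(K*B_\phi)(t)\,.
$$
Hence $H_0\phi-H_0\mS(t)\phi$ lies in the closed subspace $Y:=\rg(1-Q)$, and so does $H_0\phi-H_0P\phi$. For small $\delta$, the operator $1-N_0=H_0\iota_0+(1-Q)$ is invertible. We infer that $E_0=H_0(\rg P)+Y$, whence
$$
\dim\rg P\ge\operatorname{codim}Y=\dim F\,.
$$
Every element of $\rg P$ has the form $\Pi(\cdot,0)\zeta$ with $\zeta\in F$. So all $\zeta\in F$ must occur, which proves {\bf (c)}.\vspace{1mm}

{\bf Step 4: Condition (b).} Since $\lambda(\lambda-\A)^{-1}\to P$ strongly as $\lambda\searrow0$, it follows from \eqref{res2} that $\lambda(1-Q_\lambda)^{-1}$ stays bounded and converges strongly to an operator $\Theta\in\ml(E_0)$. This operator is positive and satisfies $(1-Q)\Theta=\Theta(1-Q)=0$. For $T>0$ we have
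$$
H_\lambda\phi=\int_0^Te^{-\lambda s}g_\phi(s)\,\rd s+e^{-\lambda T}H_\lambda\mS_0(T)\phi\,.
$$
Applying $\lambda(1-Q_\lambda)^{-1}$, using \eqref{res1}, and letting $\lambda\searrow0$, we find
\begin{equation}\label{Theta}
\Phi P\phi=\int_0^T\Theta g_\phi(s)\,\rd s+\Phi P\,\mS_0(T)\phi\,.
\end{equation}
By Step~3 we may take $\phi=\Pi(\cdot,0)\zeta$ with $\zeta\in F$. Then \eqref{fix} and Step~1 give
\begin{equation}\label{onto}
\zeta=\lim_{T\to\infty}\int_0^T\Theta K(s)\zeta\,\rd s\,,\quad\zeta\in F\,.
\end{equation}
Assume that $n\ge2$. The leading Laurent coefficient
$$
(Q-1)^{n-1}p=\lim_{\mu\searrow1}(\mu-1)^n(\mu-Q)^{-1}
$$
is positive and nonzero. Its range thus contains a vector $\zeta\in E_0^+\setminus\{0\}$, and $\zeta\in F\cap\rg(1-Q)$. But then $0\le\Theta K(s)\zeta\le\Theta Q\zeta=\Theta\zeta=0$, contradicting \eqref{onto}. Hence $n=1$.\vspace{1mm}

{\bf Step 5: Condition (d).} Now $\ker p=\rg(1-Q)$, so $\Theta=\Theta p$. By \eqref{onto}, $\Theta$ maps onto the finite-dimensional space $F$. Thus $\Theta\vert_F$ is invertible, and $p=(\Theta\vert_F)^{-1}\Theta$. Since $F\cap E_0^+$ is a closed pointed cone in a finite-dimensional space, there is a linear functional $\ell$ on $F$ with $\|\zeta\|\le\ell(\zeta)$ on this cone. For $\phi\ge0$ we deduce from \eqref{Theta} that
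$$
\int_0^T\|\Theta g_\phi(s)\|\,\rd s\le\ell\big(\Phi P\phi-\Phi P\,\mS_0(T)\phi\big)\le c\,\|\phi\|_{\E_0}\,,\quad T>0\,.
$$
Consequently, $\|pg_\phi\|_{L_1}\le c\,\|\phi\|_{\E_0}$ for all $\phi\in\E_0$. For $\phi=\ve^{-1}\chi_{(\sigma,\sigma+\ve)}\Pi(\cdot,\sigma)x$ we have $\|\phi\|_{\E_0}\le M\|x\|$ and
$$
g_\phi(s)=\frac1\ve\int_{\sigma+s}^{\sigma+s+\ve}b(a)\,\Pi(a,\sigma)x\,\rd a\,.
$$
Letting $\ve\to0$, Lebesgue's differentiation theorem and Fatou's lemma yield {\bf (d)}.\qed

\section{The Diffusion Model and Counterexamples}\label{Sec6}

\subsection*{Proof of Corollary~\ref{C2}}

We use the following standard consequences of parabolic regularity and the strong maximum principle, see \cite{LQPP,DKM}. For $a>\sigma$, the operator $\Pi(a,\sigma)$ is a compact positive contraction on $L_q(\Om)$, it maps $L_q(\Om)$ boundedly into $C(\bar\Om)$, and $\Pi(a,\sigma)v$ is strictly positive on $\bar\Om$ if $0\le v\ne0$. Hence \eqref{A1} and \eqref{K} hold. Multiplication by $b(a,\cdot)$ satisfies \eqref{A2}, and \eqref{A3} follows from Lemma~\ref{Lmeas}. If $a_m=\infty$ and $0\le v\neq0$, then
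\begin{equation}\label{Harn}
|\Pi(\sigma+1,\sigma)y|\le c(\sigma,v)\,\|y\|\,\Pi(\sigma+1,0)v\,,\quad y\in E_0\,.
\end{equation}
Taking $\sigma=0$ and applying $\Pi(a,1)$ gives \eqref{H2}.

Let $\Om_b$ be the set of all $x\in\Om$ with $\int_Jb(a,x)\,\rd a>0$. For every real $\lambda$ for which it is defined, $Q_\lambda$ is compact, has range in $L_q(\Om_b)$, and maps each $0\le v\ne0$ to a function that is positive a.e. on $\Om_b$. Its restriction to $L_q(\Om_b)$ is thus irreducible, and this subspace contains all generalized eigenvectors belonging to nonzero eigenvalues. So $r(Q_\lambda)$ is positive and algebraically simple, and {\bf (i)} follows as in the proof of Corollary~\ref{C1}.

Let $R_*\le1$, so that $a_m=\infty$. If there is a nonzero strong limit, Theorem~\ref{T2} gives $\lambda_0\ge\omega_\Pi$ and $r(Q_{\lambda_0})=1$. Then $\lambda_0=\omega_\Pi$ by Lemma~\ref{L1}, and $R_*=r(Q_{\lambda_0})=1$ by continuity of the spectral radius. The integrability of $\|\Pi_{\lambda_0}(\cdot,0)\|$ follows from {\bf (c)} and \eqref{H2}. Conversely, the conditions in {\bf (ii)} imply $r(Q_{\lambda_0})=R_*=1$, hence {\bf (b)}, and also {\bf (c)}. They further imply
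$$
\|\Pi_{\lambda_0}(a,0)\|\le c\int_{a-1}^a\|\Pi_{\lambda_0}(s,0)\|\,\rd s\to0\quad\text{as }a\to\infty\,,
$$
so that {\bf (a)} follows from \eqref{Harn}. Thus Theorem~\ref{T2} applies.\qed

\subsection*{All Cases Occur}

In \eqref{proto} take $a_m=\infty$, $d=1$, $m(a)=1+\alpha/(1+a)$, and $b(a)=b_0e^{-a}$, with $\alpha\ge0$ and $b_0>0$. With the Neumann Laplacian $\Delta_N$,
$$
\Pi(a,\sigma)=e^{-(a-\sigma)}\Big(\frac{1+\sigma}{1+a}\Big)^\alpha e^{(a-\sigma)\Delta_N}\,,\qquad r(Q_\lambda)=b_0\int_0^\infty\frac{e^{-(\lambda+2)a}}{(1+a)^\alpha}\,\rd a\,.
$$
Thus $\omega_\Pi=-1$ and $R_*=b_0/b_*$, where $1/b_*:=\int_0^\infty e^{-a}(1+a)^{-\alpha}\,\rd a$. All hypotheses of \cite[Theorem~1.5]{Walker} hold except possibly $r(Q_0)\ge1$, which fails for $b_0$ close to $b_*$. By Corollary~\ref{C2}, there is asynchronous exponential growth exactly for $b_0>b_*$. If $b_0=b_*$ and $\alpha>1$, then $e^t\,\mS(t)$ converges strongly, but not in norm, to a projection of rank one. In all remaining cases, $e^{-\lambda_0t}\,\mS(t)$ has a nonzero strong limit for no $\lambda_0$.

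\subsection*{On Assumption \eqref{A3}}

Let $E_0=L_2(\R/\mathbb Z)$, $a_m=1$, $\Pi=1$, and $b(a)v:=v(\cdot+a)$. Then \eqref{A1} and \eqref{A2} hold, and $Q_0$, understood as a strong integral, is the projection onto the constants. So Theorem~\ref{T1}~{\bf (ii)} holds with $\lambda_0=0$. However, $u(t,a,x)=\cos\big(2\pi(t-a+x)\big)$ is a nonconstant periodic solution, and {\bf (i)} fails.

\subsection*{On Assumption \eqref{K}}

Let $E_0=\ell_1$, $a_m=1$, $\Pi=1$, and $b=\mathrm{diag}(1,\frac12,\frac23,\frac34,\dots)$. The semigroup is a direct sum of scalar ones. By Theorem~\ref{T1}, the first of them converges to a projection of rank one and the others tend to zero. All are dominated by the first, so $\mS(t)$ has a nonzero strong limit. But $1$ is not isolated in $\sigma(Q_0)$, and Theorem~\ref{T2}~{\bf (b)} fails.

\subsection*{On Assumptions \eqref{H1} and \eqref{H2}}

Let $E_0=\R^3$, $a_m=\infty$, $b(a)x:=(x_1,x_3,0)$, and
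$$
\Pi(a,\sigma):=\mathrm{diag}\Big(e^{-(a-\sigma)}\,,\ \frac{1+\sigma}{1+a}\,,\ \Big(\frac{1+\sigma}{1+a}\Big)^2\Big)\,.
$$
Then $Q_0x=(x_1,x_3,0)$ and $px=(x_1,0,0)$, and conditions {\bf (a)}--{\bf (d)} of Theorem~\ref{T2} hold with $\lambda_0=0$. For $\phi=(0,0,\chi_{(n,n+1)})$, the second component of $B_\phi(t)$ is at least $1/4$ for $t\le n$. Hence $\|\mS(n)\|\ge\frac14\log(1+n)$, and $\mS(t)$ does not converge strongly.

\section{Appendix}

We first check that the construction of the semigroup in \cite{WebbSpringer,Walker} needs neither compactness nor parabolicity.

\begin{lem}\label{Lsg}
Suppose \eqref{A1} and \eqref{A2}. Then \eqref{S} defines a strongly continuous positive semigroup on $\E_0$, and $B_\phi(t)=\Phi\,\mS(t)\phi$.
\end{lem}

\begin{proof}
The operators $\mS_0(t)$ form a positive semigroup with $\|\mS_0(t)\|\le M_0e^{\varpi t}$. It is strongly continuous on the dense subspace $C_c((0,a_m),E_0)$ and hence on $\E_0$, so $g_\phi$ is continuous. Since $k$ is locally bounded, the $n$-th power of $B\mapsto k*B$ has norm at most $c(T)^n/n!$ on $C([0,T],E_0)$. Thus \eqref{Sb} has a unique continuous solution, given by the Neumann series, and $\phi\mapsto B_\phi$ is positive and bounded from $\E_0$ to $C([0,T],E_0)$. It follows that $\mS(t)\in\ml_+(\E_0)$, that $\mS(t)\phi\to\phi$ as $t\to0$, and that $\Phi\,\mS(t)\phi=B_\phi(t)$. From \eqref{Sa} we compute
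\begin{equation}\label{shift}
g_{\mS(t)\phi}(s)=g_\phi(t+s)+\int_0^tk(a+s)\,B_\phi(t-a)\,\rd a\,.
\end{equation}
Hence $B_\phi(t+\cdot)$ solves \eqref{Sb} with $\mS(t)\phi$ in place of $\phi$. By uniqueness it equals $B_{\mS(t)\phi}$, and the semigroup law follows from \eqref{Sa}.
\end{proof}

\begin{lem}\label{Lmeas}
Assumptions \eqref{A1}, \eqref{A2}, and \eqref{K} imply \eqref{A3}.
\end{lem}

\begin{proof}
Fix $\ve\in(0,a_m)$, and choose a sequence $(x_n)$ in the unit ball of $E_0$ whose image under $\Pi(\ve,0)$ is dense in the image of the ball. Let $D$ be the closure of this image, a compact metric space. For $a,a'>\ve$ we have $k(a)=b(a)\Pi(a,\ve)\Pi(\ve,0)$ and thus
$$
\|k(a)-k(a')\|=\sup_n\|k(a)x_n-k(a')x_n\|=\|b(a)\Pi(a,\ve)-b(a')\Pi(a',\ve)\|_{C(D,E_0)}\,.
$$
The first equality shows that $a\mapsto\|k(a)-k(a')\|$ is measurable. Outside a null set of ages, all $k(a)x_n$ lie in one closed separable subspace $X$ of $E_0$. Since $C(D,X)$ is separable, the second equality shows that $k$ is essentially separably valued on $(\ve,a_m)$. These two properties imply Bochner measurability on $(\ve,a_m)$, and $\ve$ was arbitrary.
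\end{proof}

\end{document}
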